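\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}

\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hh}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cd}{cd}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathrm D}
\newcommand{\RR}{\mathrm R}
\newcommand{\Lot}{\otimes^{\mathrm L}}
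\newcommand{\HOMqc}{\mathcal{H}om^{\mathrm{qc}}}
\newcommand{\EXT}{\mathcal{E}xt_{\mathrm{qc}}}

\begin{document}
\title[Generators of finite flat dimension]{On generators of finite flat dimension and derived Matlis duality for quasicoherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sl\'avik and \v S\v tov\'\i\v cek characterized semiseparated schemes by the existence of a flat generator and by the exactness of Matlis duality. We extend this from flat dimension $0$ to every flat dimension $d$. On a quasicompact quasiseparated scheme, there are enough complexes of flat dimension at most $d$ if and only if Matlis duality has cohomological dimension at most $d$, if and only if the diagonal does. On a Noetherian scheme we determine, at every point, the least flat dimension of a generator of the category of quasicoherent sheaves, and we characterize when a generator of finite projective dimension exists. Here a second obstruction, the depth, appears. Finally, we construct a smooth separated scheme, necessarily not quasicompact, with no flat generator.
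\end{abstract}

\maketitle

\section{Introduction}

In the category $\QCoh(X)$ of quasicoherent sheaves on a scheme $X$, flat sheaves are the usual substitute for the missing projective objects. There are enough of them when $X$ is quasicompact and \emph{semiseparated}, meaning that open affine subsets have affine intersections; see \cite{M}, \cite[Lemma A.1]{EP} and \cite[Lemma 4.1.1]{P}. Sl\'avik and \v S\v tov\'\i\v cek \cite{SS} proved the converse. For $X$ quasicompact and quasiseparated, they showed that semiseparatedness is equivalent to the existence of a flat generator, and also to the exactness of the Matlis duality $\HOMqc(-,\mc E)$ for all injective $\mc E\in\QCoh(X)$. Positselski \cite{P3} has recently proved an analogue for contraherent cosheaves.

These results do not say how far from flat a generator has to be when $X$ is not semiseparated. On a Noetherian scheme one can always take it to be torsion-free \cite{CS}. What is often wanted, though, is finite homological dimension: generators of finite projective dimension are used by Hovey \cite{Ho} to construct model structures and by Estrada and Gillespie \cite{EG} to construct Gorenstein injective envelopes. Positselski \cite{P2} obtains such a generator on quasicompact semiseparated schemes and deduces the Roos axiom. For Noetherian schemes of finite Krull dimension he proves the axiom by other methods, which do not produce a generator. We will see that there may be none, already for a surface.

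\medskip

We measure the failure of semiseparatedness by the cohomological dimension $\cd$ for quasicoherent sheaves. Writing $X_x=\Spec\OO_{X,x}$, put
\[ c(X)=\sup_{U,V}\,\cd(U\cap V),\qquad c(x)=\sup_V\,\cd(X_x\cap V), \]
where $U$ and $V$ run through the open affine subsets of $X$. Thus $c(X)$ is the cohomological dimension of the diagonal. By Serre's criterion, it is zero exactly for semiseparated $X$. The Matlis duality has higher companions $\EXT^i(-,\mc E)$, defined in Section~\ref{sec-derived}.

\begin{mainthm}[see Theorem~\ref{derived} and Corollary~\ref{criterion}]
Let $X$ be a quasicompact quasiseparated scheme and $d\ge0$ an integer.

\smallskip\noindent{\rm(A)} The following conditions are equivalent:
\begin{enumerate}
\item every $\mc M\in\D^{\le0}(X)$ receives a morphism, surjective on $\Hh^0$, from a complex $\mc G\in\D^{\le0}(X)$ of flat dimension at most $d$;
\item $\EXT^i(-,\mc E)=0$ for all $i>d$ and all injective $\mc E\in\QCoh(X)$;
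\item $c(X)\le d$.
\end{enumerate}

\smallskip\noindent{\rm(B)} If $X$ is Noetherian, then $\QCoh(X)$ has a generator of flat dimension at most $d$ if and only if
\[ c(x)\le\min(d,\depth\OO_{X,x})\quad\text{for all }x\in X. \]
It has a generator of finite projective dimension if and only if $c(x)\le\depth\OO_{X,x}$ for all $x\in X$.
\end{mainthm}

So on a Noetherian scheme the least flat dimension of a generator is either $c(X)$ or infinite, and the depth, which plays no role for $d=0$, decides which. We prove more: Theorem~\ref{optimal} computes the least flat dimension of the stalk of a generator at each point, and gives one generator attaining all these minima.

We also show that the hypotheses are needed. In particular, the theorem of \cite{SS} does not survive the removal of quasicompactness. Over any field there is a smooth, separated, irreducible scheme with a non-zero coherent ideal sheaf that receives no non-zero morphism from a flat quasicoherent sheaf (Theorem~\ref{non-qc}). The first criterion of (B) is false for non-Noetherian schemes for every $d\ge1$ (Example~\ref{non-noeth}), and we do not have an explicit replacement for it in that generality.

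Section~\ref{sec-derived} proves (A). The necessity of the conditions in (B) is proved in Section~\ref{sec-lower} and their sufficiency in Section~\ref{sec-upper}. Section~\ref{sec-hyp} contains the counterexamples.

\begin{notation}
Until Section~\ref{sec-hyp}, $X$ is quasicompact and quasiseparated. We write $\D(X)$ for the derived category of complexes of $\OO_X$-modules with quasicoherent cohomology, indexed cohomologically, and identify $\D(\Spec R)$ with $\D(R)$ via $M\mapsto\tilde M$. The canonical maps $U\to X$ and $X_x\to X$ are $\iota_U$ and $\iota_x$. Their derived direct images preserve quasicoherence, commute with flat base change and satisfy the projection formula \cite[08D5, 08IB, 08EU]{Stacks}.

For a complex $M$ of $R$-modules, $\fd M\le n$ means that $M\Lot_RN\in\D^{\ge-n}(R)$ for all modules $N$. For $\mc M\in\D(X)$ we put $\fd\mc M=\sup_x\fd\mc M_x$. Projective dimension in $\QCoh(X)$ is defined by the vanishing of $\Ext$.

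If $W\subseteq\Spec R$ is a quasicompact open set, $C_W$ denotes the \v Cech complex of a finite cover of $W$ by distinguished open sets. It is a bounded complex of flat modules, and
\begin{equation}\label{cech}
\RR\Gamma(W,\tilde M)\cong C_W\otimes_RM\qquad(M\in\D(R)).
\end{equation}
Hence $\cd W$ is the largest $i$ with $\Hh^i(W,\OO)\ne0$; we set $\cd\emptyset=0$. For $x\in U$ we have $\Hh^i(X_x\cap V,\OO)=\Hh^i(U\cap V,\OO)_x$. It follows that $c(X)=\sup_xc(x)$, and that $c(y)\le c(x)$ for $y\in X_x$. Finally, $\Hh^i(U\cap V,\OO)$ is the module of sections of $\RR^i\Delta_*\OO_X$ over $U\times V$, so $c(X)$ can be computed on one finite affine cover and is finite.
\end{notation}

\section{Cohomological dimension of the internal Hom}\label{sec-derived}

All our resolutions are built by modifying a given object over one affine set at a time. The next lemma is a derived form of the construction in \cite[Lemma A.1]{EP}, attributed to Neeman, and in \cite[Lemma 4.1.1]{P}.

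\begin{lemma}\label{glue}
Let $U\subseteq X$ be open affine, $\mc M\in\D(X)$, and let $K\to F\to\mc M|_U\to K[1]$ be a triangle in $\D(U)$. There is a triangle
\[ \RR\iota_{U,*}K\to\mc M'\to\mc M\to\RR\iota_{U,*}K[1] \]
with $\mc M'|_U\cong F$ and the following property. If $x\in X$, $\fd\mc M_x\le n$, and $\fd F_y\le n$ for all $y\in U\cap X_x$, then $\fd\mc M'_x\le n$.
\end{lemma}
\begin{proof}
Complete the morphism adjoint to $\mc M|_U\to K[1]$ to a triangle. Restricting it to $U$ gives $\mc M'|_U\cong F$. Let $W=U\cap X_x$. The complex $K$ is an extension of $F$ by $\mc M|_U[-1]$, so it has flat dimension at most $n$ on $W$. For every $\OO_{X,x}$-module $N$, therefore,
\[ (\RR\iota_{U,*}K)_x\Lot N\cong\RR\Gamma\bigl(W,K|_W\Lot\tilde N|_W\bigr) \]
lies in $\D^{\ge-n}$. Thus $\mc M'_x$ is an extension of two complexes of flat dimension at most~$n$.
\end{proof}

Let $\mc M,\mc E\in\QCoh(X)$ with $\mc E$ injective. The category $\D(X)$ is compactly generated \cite[Theorem 3.1.1]{BV}. By Brown representability \cite[Theorem 3.1]{N}, there is $\mc M^{\mc E}\in\D(X)$ with
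\[ \Hom_{\D(X)}(\mc N,\mc M^{\mc E})\cong\Hom_{\QCoh(X)}\bigl(\Hh^0(\mc N\Lot\mc M),\mc E\bigr) \]
naturally in $\mc N\in\D(X)$. We put $\EXT^i(\mc M,\mc E)=\Hh^i(\mc M^{\mc E})$. Taking $\mc N\in\D^{\le-1}(X)$ shows that this vanishes for $i<0$, and taking $\mc N\in\QCoh(X)$ then gives $\EXT^0(\mc M,\mc E)=\HOMqc(\mc M,\mc E)$.

If $X$ is Noetherian, then $\mc E$ is an injective $\OO_X$-module \cite[\S II.7]{H2}, and $\mc M^{\mc E}$ is simply the internal hom of $\D(X)$ from $\mc M$ to $\mc E$. A finite bound for a duality of this kind on Noetherian schemes is given in \cite[Lemma 2.6]{HHL}.

\begin{lemma}\label{dual}
Let $\iota\colon\Spec R\to X$ be one of the maps $\iota_U$, with $U$ open affine, or $\iota_x$. Let $E$ be an injective $R$-module. Then $\mc E=\iota_*\tilde E$ is injective in $\QCoh(X)$. If $\mc M\in\QCoh(X)$ and $\iota^*\mc M=\tilde M$, then for every open affine $V$,
\[ \EXT^i(\mc M,\mc E)(V)\cong\Hh^i\bigl(\iota^{-1}V,\Hom_R(M,E)^\sim\bigr). \]
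\end{lemma}
\begin{proof}
The first claim holds because $\iota^*$ is exact. For $\mc N\in\D(X)$ we have
\[ \Hom(\mc N,\mc M^{\mc E})\cong\Hom_R\bigl(\Hh^0(\iota^*\mc N\Lot_RM),E\bigr)\cong\Hom_{\D(R)}\bigl(\iota^*\mc N,\Hom_R(M,E)\bigr). \]
Hence $\mc M^{\mc E}\cong\RR\iota_*\Hom_R(M,E)^\sim$.
\end{proof}

\begin{thm}\label{derived}
For every quasicompact quasiseparated scheme $X$ and every $d\ge0$, conditions {\rm(1)}, {\rm(2)} and {\rm(3)} of the Main Theorem are equivalent.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). Let $i>d$. Applying (1) to $\tau^{\le0}(\mc M^{\mc E}[i])$ gives a morphism $\mc G\to\mc M^{\mc E}[i]$, surjective on $\Hh^0$, with $\fd\mc G\le d$. This morphism is zero, because
\[ \Hom(\mc G,\mc M^{\mc E}[i])\cong\Hom\bigl(\Hh^{-i}(\mc G\Lot\mc M),\mc E\bigr)=0. \]
So $\EXT^i(\mc M,\mc E)=0$.

(2)$\Rightarrow$(3). Let $U=\Spec R$ and $V$ be open affine and $W=U\cap V$. Let $E$ be an injective cogenerator for $R$-modules and $(-)^*=\Hom_R(-,E)$. Lemma~\ref{dual} with $\mc M=\mc E=\iota_{U,*}\tilde E$ gives $\Hh^i(C_W\otimes R^{**})=0$ for $i>d$. The map $R\to R^{**}$ is a pure monomorphism, hence a direct limit of split monomorphisms. Thus $\Hh^i(C_W)$ embeds in $\Hh^i(C_W\otimes R^{**})$, and $\cd W\le d$.

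(3)$\Rightarrow$(1). Let $U_1,\dots,U_m$ be an affine open cover and $\mc M_0=\mc M$. We construct $\mc M_a\in\D^{\le0}(X)$, of flat dimension at most $d$ on $U_1\cup\dots\cup U_a$, with morphisms $\mc M_a\to\mc M_{a-1}$ surjective on $\Hh^0$. Then $\mc G=\mc M_m$ is as required.

Represent $\mc M_{a-1}|_{U_a}$ by a complex $P$ of free modules in degrees $\le0$. Let $F\subseteq P$ be the subcomplex formed by the terms of degree $\ge-d$, and let $K=(P/F)[-1]$. Then $\fd F\le d$ and $K\in\D^{\le-d}$. By (3) and \eqref{cech}, $\RR\Gamma(U_a\cap V,K)\in\D^{\le0}$ for all open affine $V$, that is, $\RR\iota_{U_a,*}K\in\D^{\le0}(X)$. Lemma~\ref{glue} now provides $\mc M_a$.
\end{proof}

For $d=0$ the complexes $\mc G$ in (1) are flat sheaves, so (1) yields a flat generator of $\QCoh(X)$. The next proposition goes in the other direction. Its case $d=0$ is the new implication of \cite[Theorem 2.2]{SS}.

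\begin{prop}\label{small-d}
Let $d\in\{0,1\}$. If $\QCoh(X)$ has a generator of flat dimension at most $d$, then $c(X)\le d$.
\end{prop}
\begin{proof}
Let $U=\Spec R$ and $V$ be open affine, write $W=U\cap V$ as $U_{f_1}\cup\dots\cup U_{f_r}$, and let $C=C_W$. Then $C=\varinjlim C_n$, where $C_n=(R^r\to\bigwedge^2R^r\to\cdots)$ starts in degree $0$ and is the Koszul complex on $f_1^n,\dots,f_r^n$ with the initial term $R$ deleted. Fix $n$, and put $P=\Hom_R(C_n,R)$ and $M=\Hh^0(P)$. The Koszul complex is exact over $W$, so $P\to M$ is a quasi-isomorphism over $W$. The map $C_n\to C$ thus defines an element
\[ \xi\in\Hh^0(C\otimes P)\cong\Hh^0(C\otimes M)=\tilde M(W). \]

Choose an epimorphism $\mc G\to\iota_{U,*}\tilde M$ with $\fd\mc G\le d$, and let $G=\mc G(U)$. The map $\mc G(V)\to\tilde M(W)$ is surjective, so $\xi$ lifts to $\mc G(W)=\Hh^0(C\otimes G)$. The module $G$ is quasi-isomorphic to a direct limit of complexes $Q$ of free modules in degrees $[-d,0]$. To see this, apply the Govorov--Lazard theorem to $G$ if $d=0$, and to a first syzygy of $G$ if $d=1$. So $\xi$ lifts to $\Hh^0(C\otimes Q)$ for one such $Q$.

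As $d\le1$, the map $Q\to M$ lifts to a chain map $Q\to P$. Since $\Hh^0(\tau^{>d}C\otimes Q)=0$, the image of $\xi$ in
\[ \Hh^0(\tau^{>d}C\otimes P)=\Hom_{\D(R)}(C_n,\tau^{>d}C) \]
vanishes. Hence $\Hh^i(C_n)\to\Hh^i(C)$ is zero for all $i>d$ and all $n$, and $\cd W\le d$.
\end{proof}

We do not know whether the proposition holds for $d\ge2$ without further hypotheses. For Noetherian schemes it does, in a stronger form, as we show next.

\section{Non-existence of generators of small flat dimension}\label{sec-lower}

In this section and the next, $X$ is Noetherian. Fix $x\in X$ and let $R=\OO_{X,x}$, with residue field $k$. Given an $R$-module $N$ with injective resolution $I$, consider the complex $\mc J_N=\iota_{x,*}\tilde I$ of injective quasicoherent sheaves. For $\mc G\in\QCoh(X)$ and $V$ open affine,
\begin{equation}\label{JN}
\Hh^i\Hom(\mc G,\mc J_N)=\Ext^i_R(\mc G_x,N),\qquad \Hh^i(\mc J_N)(V)=\Hh^i(X_x\cap V,\tilde N).
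\end{equation}
The first formula is adjunction. The second holds because injective modules over a Noetherian ring define flasque sheaves \cite[III.3.4]{H}.

\begin{thm}\label{lower}
Let $(\mc G_\lambda)$ be a generating family of $\QCoh(X)$ such that each stalk $\mc G_{\lambda,x}$ has finite flat dimension. Then
\[ c(x)\le\depth\OO_{X,x}\qquad\text{and}\qquad c(x)\le\sup\nolimits_\lambda\fd\mc G_{\lambda,x}. \]
\end{thm}
\begin{proof}
Let $t$ be the smaller of the two bounds and $G=\mc G_{\lambda,x}$. We first recall the argument behind the Auslander--Buchsbaum formula for modules of finite flat dimension (cf.\ \cite{F}). Since $G$ has a bounded flat resolution and $k$ has a resolution by finitely generated free modules,
\[ \RHom_R(k,R)\Lot_RG\cong\RHom_R(k,G)\in\D^{\ge0}(R). \]
The object $\RHom_R(k,R)$ is represented by a complex of $k$-vector spaces, so it has $k[-\depth R]$ as a direct summand. Hence $\Tor_i^R(k,G)=0$ for $i>\depth R$, and therefore for $i>t$.

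The injective envelope $E$ of $k$ is a directed union of modules of finite length, so $\Tor_i^R(G,E)=0$ for $i>t$. As $\Hom_R(E,E)$ is the completion $\hat R$, we get
\[ \Ext^i_R(G,\hat R)\cong\Hom_R\bigl(\Tor_i^R(G,E),E\bigr)=0\qquad(i>t). \]
By \eqref{JN}, for $i>t$ every morphism from $\mc G_\lambda$ to the $i$-th cocycles of $\mc J_{\hat R}$ lands in the coboundaries. Since the $\mc G_\lambda$ generate, $\mc J_{\hat R}$ is exact in degrees $i>t$. By \eqref{JN} and \eqref{cech}, this says that $\Hh^i(X_x\cap V,\OO)\otimes_R\hat R=0$ for all $V$. Faithful flatness of $\hat R$ gives $c(x)\le t$.
\end{proof}

\begin{lemma}\label{pd-stalk}
If $\mc G$ has projective dimension at most $n$ in $\QCoh(X)$, then $\pd_R\mc G_x\le n+c(x)$.
\end{lemma}
\begin{proof}
Let $c=c(x)$ and let $N$ be an $R$-module. By \eqref{JN}, the part of $\mc J_N$ in degrees $\ge c$ is an injective resolution of the sheaf $\mc Z$ of $c$-th cocycles. So $\Ext^i_R(\mc G_x,N)=\Ext^{i-c}(\mc G,\mc Z)=0$ for $i>n+c$.
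\end{proof}

\begin{exmpl}\label{double}
Let $A$ be a Noetherian ring and $z\in\Spec A$ a closed point with $\dim A_z=n\ge1$. Let $X$ be obtained by doubling $z$. Grothendieck's vanishing and non-vanishing theorems for local cohomology give $c=n-1$ at the two copies of $z$, and $c=0$ at all other points. Suppose that $\depth A_z\le n-2$. Then the sheaves of finite flat dimension do not generate $\QCoh(X)$, and neither do those of finite projective dimension. Over a field $k$, this applies to:
\begin{enumerate}
\item the origin of the surface $\Spec k[s,t,u]/(su,tu,u^2)$, of depth $0$;
\item the origin of the integral threefold $\Spec\bigl(k+(s,t,u)^2k[s,t,u]\bigr)$, of depth $1$;
\item the vertex of the normal affine cone over a polarized abelian threefold, of dimension $4$ and depth $2$.
\end{enumerate}
\end{exmpl}

\section{Existence of optimal generators}\label{sec-upper}

For a point $x$ of the Noetherian scheme $X$, define
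\[ \gamma(x)=\begin{cases}c(x)&\text{if $c(y)\le\depth\OO_{X,y}$ for all $y\in X_x$,}\\ \infty&\text{otherwise.}\end{cases} \]
Then $\gamma(y)\le\gamma(x)$ for $y\in X_x$. Theorem~\ref{lower}, applied at all points of $X_x$, shows that $\fd\mc G_x\ge\gamma(x)$ for every generator $\mc G$.

To attain this bound with Lemma~\ref{glue}, we need presentations whose kernels have no higher direct images. They come from the theorem of Eklof and Trlifaj \cite{ET} in the following form. If $\mc S$ is a set of $R$-modules containing $R$, then every $R$-module $M$ fits in an exact sequence $0\to K\to F\to M\to0$ in which $\Ext_R^1(\mc S,K)=0$ and $F$ is a transfinite extension of modules from $\mc S$. The test modules $S$ in the next proof are the transposes of syzygies used in the classification of tilting classes in \cite{APST}.

\begin{lemma}\label{presentation}
Let $U=\Spec R\subseteq X$ be open and $M$ an $R$-module. There is an exact sequence $0\to K\to F\to M\to0$ such that
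\begin{enumerate}
\item $\fd F_x\le\gamma(x)$ for all $x\in U$;
\item $\Hh^i(U\cap V,\tilde K)=0$ for all $i>0$ and all open affine $V\subseteq X$.
\end{enumerate}
If $\gamma$ is finite on $U$, we may moreover take $\pd_RF\le c(X)$.
\end{lemma}
\begin{proof}
Let $\mc S$ be a set of representatives of the finitely generated $R$-modules $S$ with $\fd S_x\le\gamma(x)$ for all $x\in U$, and take the sequence given by the Eklof--Trlifaj theorem. Bounds on flat and on projective dimension pass to transfinite extensions. This gives (1) and the last assertion. Since $\mc S$ is closed under syzygies, $\Ext^j_R(\mc S,K)=0$ for all $j>0$. It remains to prove (2).

\emph{Step 1.} The set $Z=\{x\in U:\gamma(x)=\infty\}$ is closed under specialization, and every finitely generated module supported in $Z$ belongs to $\mc S$. Let $\Gamma\subseteq K$ consist of the elements supported in $Z$. We claim that $\Gamma$ is injective.

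Let $\mf a$ be an ideal and $\varphi\colon\mf a\to\Gamma$ a homomorphism. Its image is killed by an ideal $J$ whose zero set lies in $Z$. By the Artin--Rees lemma, $\varphi$ vanishes on $\mf a\cap J^n$ for some $n$, so it factors through $(\mf a+J^n)/J^n$. Since $\Ext^1_R(R/(\mf a+J^n),K)=0$, it extends to a map $R/J^n\to K$, whose image lies in $\Gamma$. Baer's criterion proves the claim.

Thus $K=\Gamma\oplus K'$ with $\tilde\Gamma$ flasque, and it suffices to prove (2) for $K'$. We still have $\Ext_R^{>0}(\mc S,K')=0$. In addition, $\RHom_R(T,K')=0$ for every finitely generated module $T$ supported in $Z$.

\emph{Step 2.} Let $\mf p\in U$ and $1\le i\le c(\mf p)$. We claim that
\begin{equation}\label{tor}
\Tor_j^R(R/\mf p,K')=0\qquad\text{for }j<i.
\end{equation}
Take a resolution $L$ of $R/\mf p$ by finitely generated free modules and consider the complex of $R$-duals
\[ Q=(L_0^\vee\to L_1^\vee\to\dots\to L_i^\vee), \]
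placed in degrees $-i,\dots,0$. Put $S=\Hh^0(Q)$. The other cohomology modules of $Q$ are the $\Ext^j_R(R/\mf p,R)$ with $j<i$.

Let $\mf q\in U\setminus Z$. If $\mf q\not\supseteq\mf p$, then $L_{\mf q}$ is split exact, so these Ext modules vanish at $\mf q$ and $S_{\mf q}$ is free. If $\mf q\supseteq\mf p$, then every prime $\mf r$ with $\mf p\subseteq\mf r\subseteq\mf q$ satisfies
\[ \depth R_{\mf r}\ge c(\mf r)\ge c(\mf p)\ge i. \]
The grade of $\mf pR_{\mf q}$ is the minimum of these depths \cite[Proposition 1.2.10]{BH}. So the Ext modules again vanish at $\mf q$, and $Q_{\mf q}$ is a free resolution of $S_{\mf q}$ of length $i\le\gamma(\mf q)$.

We conclude that $S\in\mc S$ and that the cohomology of $Q$ in negative degrees is supported in $Z$. By Step 1, the complex $\Hom_R(Q,K')\cong\RHom_R(S,K')$ has no cohomology in positive degrees. Its cohomology in degree $i-j>0$ is $\Tor_j^R(R/\mf p,K')$, which proves \eqref{tor}.

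\emph{Step 3.} Let $W=U\cap V$ and $i\ge1$. Every prime $\mf p$ in the support of $\Hh^i(C_W)$ has $c(\mf p)\ge i$, and $\Hh^i(C_W)$ is a directed union of finite extensions of such modules $R/\mf p$. So $\Tor_j^R(\Hh^i(C_W),K')=0$ for $j<i$. The spectral sequence
\[ \Tor_j^R(\Hh^i(C_W),K')\Longrightarrow\Hh^{i-j}(C_W\otimes_RK') \]
now shows that $\tilde K'$ has no higher cohomology on $W$.
\end{proof}

\begin{thm}\label{optimal}
Let $X$ be a Noetherian scheme. Every generator $\mc G$ of $\QCoh(X)$ satisfies $\fd\mc G_x\ge\gamma(x)$ for all $x\in X$, and there is a generator for which equality holds at every point. If $\gamma$ is finite everywhere, this generator can be chosen of finite projective dimension in $\QCoh(X)$.
\end{thm}
\begin{proof}
The inequality was noted above. Let $U_1,\dots,U_m$ be an affine open cover and $\mc M_0$ any generator. Given a sheaf $\mc M_{a-1}$, choose $0\to K\to F\to\mc M_{a-1}(U_a)\to0$ as in Lemma~\ref{presentation}. Then $\RR\iota_{U_a,*}\tilde K=\iota_{U_a,*}\tilde K$, so the triangle of Lemma~\ref{glue} is an exact sequence of quasicoherent sheaves
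\begin{equation}\label{step}
0\to\iota_{U_a,*}\tilde K\to\mc M_a\to\mc M_{a-1}\to0
\end{equation}
with $\mc M_a(U_a)\cong F$. By the same lemma, the monotonicity of $\gamma$ and induction, $\fd\mc M_{a,x}\le\gamma(x)$ on $U_1\cup\dots\cup U_a$. The sheaf $\mc G=\mc M_m$ maps onto $\mc M_0$, so it is a generator with the required flat dimensions.

Suppose now that $\gamma$ is finite, and put $e_a=c(X)+a$. We show by induction on $a$ that $\pd\mc M_a(U_b)\le e_a$ over $\OO_X(U_b)$ for $b\le a$. For $b=a$ this is part of Lemma~\ref{presentation}. Let $b<a$, and let $W$ be a distinguished open subset of $U_b$ contained in $U_a$. Then $\tilde K(W)$ is the kernel of the surjection $\tilde F(W)\to\mc M_{a-1}(W)$, so it has projective dimension at most $e_{a-1}$ over $\OO_X(W)$. The localization of a ring at one element has projective dimension at most $1$, so $\pd\tilde K(W)\le e_a$ over $\OO_X(U_b)$. As $\tilde K$ is acyclic on $U_a\cap U_b$, a \v Cech complex gives a finite coresolution of $\tilde K(U_a\cap U_b)$ by finite sums of such modules. Hence $\pd\tilde K(U_a\cap U_b)\le e_a$, and \eqref{step} completes the induction.

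Call an open set $Y\subseteq X$ \emph{bounded} if the functors $\Ext^i_{\OO_Y}(\mc G|_Y,(-)|_Y)$ vanish on $\QCoh(X)$ for all large $i$. By the previous paragraph, the distinguished open subsets of each $U_a$ are bounded. By the Mayer--Vietoris sequence, $Y\cup Y'$ is bounded if $Y$, $Y'$ and $Y\cap Y'$ are. Induction on the size of a cover shows first that all open subsets of each $U_a$ are bounded, and then that $X$ is. Injective quasicoherent sheaves on $X$ are injective $\OO_X$-modules, so $\mc G$ has finite projective dimension in $\QCoh(X)$.
\end{proof}

\begin{cor}\label{criterion}
Let $X$ be a Noetherian scheme. Then $\QCoh(X)$ has a generator of flat dimension at most $d$ if and only if $c(x)\le\min(d,\depth\OO_{X,x})$ for all $x$. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item $\QCoh(X)$ has a generator of finite projective dimension;
\item $\QCoh(X)$ has a generating family of objects of finite projective dimension;
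\item $\QCoh(X)$ has a generating family of sheaves all of whose stalks have finite flat dimension;
\item $c(x)\le\depth\OO_{X,x}$ for all $x\in X$.
\end{enumerate}
\end{cor}
\begin{proof}
The first assertion and (4)$\Rightarrow$(1) follow from Theorem~\ref{optimal}. The implication (1)$\Rightarrow$(2) is trivial, (2)$\Rightarrow$(3) is Lemma~\ref{pd-stalk}, and (3)$\Rightarrow$(4) is Theorem~\ref{lower}.
\end{proof}

\begin{exmpl}
The set $X_x\cap V$ is either all of $X_x$ or contained in the punctured spectrum, so $c(x)\le\max(0,\dim\OO_{X,x}-1)$. Hence the equivalent conditions hold whenever $\depth\OO_{X,x}\ge\dim\OO_{X,x}-1$ for all $x$. Among Noetherian schemes, this covers all Cohen--Macaulay schemes, all curves, all reduced surfaces and all normal threefolds. By Example~\ref{double}, the last three statements fail one dimension higher. For affine $n$-space with a doubled origin, $n\ge1$, the least flat dimension of a generator is exactly $n-1$.
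\end{exmpl}

\begin{remark}
The number $c(x)$ can be read off from Matlis duality. Let $E$ be the injective envelope of the residue field of $R=\OO_{X,x}$, and $\mc E(x)=\iota_{x,*}\tilde E$. By Lemma~\ref{dual}, $\EXT^i(-,\mc E(x))=0$ for $i>c(x)$, while $\EXT^i(\mc E(x),\mc E(x))(V)=\Hh^i(X_x\cap V,\OO)\otimes_R\hat R$. So $\QCoh(X)$ has a generator of flat dimension at most $d$ if and only if $\EXT^i(-,\mc E(x))=0$ for all $x$ and all $i>\min(d,\depth\OO_{X,x})$.
\end{remark}

\section{Necessity of the hypotheses}\label{sec-hyp}

We first show that the depth condition is not necessary on non-Noetherian schemes.

\begin{exmpl}\label{non-noeth}
Let $(\Lambda,\mf m)$ be a valuation ring with value group $\mathbb Q$, and let $0\ne t\in\mf m$. Put $A=\Lambda[s]$ and $k=A/(\mf m,s)$, and let $R=A\ltimes k$ be the trivial extension. Let $X=U\cup V$ be obtained from $\Spec R$ by doubling the closed point $z$ defined by $s=t=0$, and let $W=U\cap V$. The module $\Hh^1(W,\OO)=A_{st}/(A_s+A_t)$ is non-zero and supported at $z$, so $c(z)=1$. The ring $R_z$ has non-zero socle, so it has depth $0$. Nevertheless, $\QCoh(X)$ has a generator of flat dimension at most $1$.

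Indeed, since $\mf m=\mf m^2$, the ideal $L=\mf mA$ of $R$ is isomorphic to $\mf m\otimes_\Lambda R$, and so it is flat. The map $L\to L\oplus R$, $a\mapsto(s^na,-t^na)$, is injective, so its cokernel $G_n$ has flat dimension at most $1$. The map $G_n\to R$, $(a,b)\mapsto t^na+s^nb$, is an isomorphism over $W$. Use it to glue $\tilde G_n$ on $U$ and $\OO_V$ on $V$ to a sheaf $\mc G_n$.

Let $\mc M\in\QCoh(X)$ and $\omega\in\mc M(V)$. For large $n$, the sections $t^n\omega|_W$ and $s^n\omega|_W$ extend to elements $\alpha,\beta\in\mc M(U)$ with $s^n\alpha=t^n\beta$. The formulas $(a,b)\mapsto a\alpha+b\beta$ on $U$ and $1\mapsto\omega$ on $V$ define a morphism $\mc G_n\to\mc M$. Hence the direct sum of the $\mc G_n$ and of their counterparts with $U$ and $V$ exchanged is a generator.
\end{exmpl}

On an arbitrary scheme, $\QCoh(X)$ is still a Grothendieck category \cite[077P]{Stacks} with an internal hom, so the three conditions of \cite{SS} make sense. Quasiseparatedness cannot be omitted from their equivalence, for a simple reason. Doubling a non-isolated point in the spectrum of a Boolean ring gives a quasicompact scheme which is not semiseparated, although all its local rings are fields and all its sheaves are flat.

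Quasicompactness is more delicate. Our counterexample uses the birational map which exchanges the two roots of an equation of bidegree $(2,2)$. Such maps are a familiar source of infinite sequences of flops; see \cite{CO,O}.

\begin{lemma}\label{scheme}
Over any field $k$ there is a smooth, separated, integral scheme $X$ of dimension $12$ with
\begin{enumerate}
\item a quasicompact quasiaffine open subset $Y$ containing all points of codimension at most $1$;
\item an infinite, locally finite set of $k$-points $p_1,p_2,\dots$ outside $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi$ range over the $9$-dimensional space of forms $\Phi(S,T)$ of bidegree $(2,2)$ in $S,T\in\mathbb A^2$. Write $\Phi^{\mathrm t}(S,T)=\Phi(T,S)$ and $[S,T]=S_1T_2-S_2T_1$. Put
\[ Y=\{(\Phi,u,v): u,v\in\mathbb A^2\setminus\{0\},\ \Phi(u,v)=0\}. \]
This is a vector bundle of rank $8$ over $(\mathbb A^2\setminus\{0\})^2$. It is a smooth quasiaffine variety of dimension $12$, and hence an open subscheme of $\Spec B$, where $B=\OO(Y)$.

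There are unique $w,z\in B^2$ with
\[ \Phi(T,v)=[u,T][w,T],\qquad\Phi(u,T)=[z,T][v,T]. \]
The loci $\{w=0\}$ and $\{z=0\}$ are subbundles of rank $6$, so they have codimension $2$ in $Y$. The map
\[ \sigma(\Phi,u,v)=(\Phi^{\mathrm t},v,w) \]
is an isomorphism $\{w\ne0\}\to\{z\ne0\}$, with inverse $(\Phi,u,v)\mapsto(\Phi^{\mathrm t},z,u)$. Both open sets have $B$ as their ring of functions, so $\sigma$ extends to an automorphism of $\Spec B$. Define
\[ X=\bigcup_{n\ge0}\sigma^n(Y)\subseteq\Spec B. \]
This scheme is smooth, separated and integral. Since $\sigma(\{w\ne0\})\subseteq Y$, every point of codimension at most $1$ in $\sigma^{n+1}(Y)$ lies in $\sigma^n(Y)$. This proves (1).

For $m\in\mathbb Z$ let $v_m=u\circ\sigma^m\in B^2\setminus\{0\}$. Then $v_0=u$, $v_1=v$, and
\[ \Phi_m(T,v_{m+1})=[v_m,T][v_{m+2},T], \]
where $\Phi_m$ is $\Phi$ or $\Phi^{\mathrm t}$ according to the parity of $m$. Grade the domain $B[T_1,T_2]$ by the degree in $\Phi$. Factors of non-zero homogeneous elements are homogeneous. So by induction in both directions, $v_m$ is homogeneous of a degree $\delta_m$, where $\delta_0=\delta_1=0$ and $\delta_m+\delta_{m+2}=2\delta_{m+1}+1$. Thus $\delta_m=m(m-1)/2$.

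Let $p\in Y$ be a $k$-point with $\Phi=0$. Then $v_m(p)=0$ for $m\notin\{0,1\}$. If $\sigma^m(p)\in Y$, then $v_m(p)$ and $v_{m+1}(p)$ are both non-zero, which forces $m=0$. Hence $p_n=\sigma^n(p)$ lies in $\sigma^m(Y)$ only for $m=n$. This proves (2).
\end{proof}

\begin{thm}\label{non-qc}
On the smooth separated scheme $X$ of Lemma~\ref{scheme} there is a non-zero coherent ideal sheaf $\mc I$ with $\Hom(\mc F,\mc I)=0$ for every flat $\mc F\in\QCoh(X)$. In particular, $\QCoh(X)$ has no flat generator. Moreover, $\HOMqc(-,\mc E)$ is not exact for some injective $\mc E\in\QCoh(X)$.
\end{thm}
\begin{proof}
The ring $B=\OO(Y)=\OO(X)$ has countable dimension over $k$, so it is the union of finite-dimensional subspaces $B_1\subseteq B_2\subseteq\cdots$. By Krull's intersection theorem there is $e_n$ such that no non-zero element of $B_n$ lies in $\mf m_{p_n}^{e_n}$. Let $\mc I$ be the ideal sheaf with stalk $\mf m_{p_n}^{e_n}$ at $p_n$ and equal to $\OO_X$ elsewhere. It is coherent, as the set of the $p_n$ is locally finite, and $\mc I(X)=0$.

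We claim that a morphism $\varphi\colon\mc G\to\mc I$ in $\QCoh(X)$ is zero provided that
\begin{equation}\label{phantom}
\ker(\mc J\otimes\mc G\to\mc G)\subseteq\ker(\mc J\otimes\mc G\to\mc J\otimes\mc I)
\end{equation}
for all quasicoherent ideals $\mc J\subseteq\OO_X$.

Let $\omega\in\mc G(Y)$ and $b=\varphi(\omega)\in B$. Fix $n$, and let $R$, $G$, $I$ be the stalks of $\OO_X$, $\mc G$, $\mc I$ at $p_n$. The complement of $Y$ in $\Spec R$ is non-empty and has codimension at least $2$, so there is a regular sequence $g,h$ in $R$ vanishing on it. After replacing $g$ and $h$ by powers, we find $\alpha,\beta\in G$ with $h\alpha=g\beta$ such that $\omega$ equals $\alpha/g$ where $g\ne0$ and $\beta/h$ where $h\ne0$. In particular $\varphi(\alpha)=gb$.

The ideal $J=(g,h)$ is the stalk of the quasicoherent ideal defined by $J\cap B$. So \eqref{phantom} gives $h\otimes\varphi(\alpha)-g\otimes\varphi(\beta)=0$ in $J\otimes_RI$. The Koszul presentation identifies $J\otimes_RI$ with $I^2/\{(hm,-gm):m\in I\}$, whence $\varphi(\alpha)\in gI$ and $b\in I$. This holds for all $n$, so $b\in\mc I(X)=0$. As $Y$ is quasiaffine, $\mc G|_Y$ is generated by its global sections, so $\varphi|_Y=0$. As $\mc I$ is torsion-free, $\varphi=0$. This proves the claim.

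If $\mc G$ is flat, the left side of \eqref{phantom} is zero, which gives the first assertion.

For the last one, let $\mc A\hookrightarrow\mc B$ be the direct sum of the inclusions $\mc J\hookrightarrow\OO_X$ of all quasicoherent ideals. Embed $\mc A\otimes\mc I$ in an injective object $\mc E$, and let $\mc I\to\HOMqc(\mc A,\mc E)$ be the adjoint map. Pulling back
\[ \rho\colon\HOMqc(\mc B,\mc E)\to\HOMqc(\mc A,\mc E) \]
along it yields a morphism $\varphi\colon\mc G\to\mc I$. By construction, the composite $\mc A\otimes\mc G\to\mc A\otimes\mc I\hookrightarrow\mc E$ factors through $\mc B\otimes\mc G$, so $\varphi$ satisfies \eqref{phantom}. Hence $\varphi=0$. Since $\mc I\ne0$ and epimorphisms are stable under pullback, $\rho$ is not an epimorphism.
\end{proof}

\end{document}
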